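\documentclass[a4paper,3p]{elsarticle}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Fhyp}[2]{{}_4F_3\biggl[\genfrac..{0pt}{}{#1}{#2};1\biggr]}

\begin{document}
\begin{frontmatter}
\title{The para-Racah polynomials from the symmetry of the Wilson polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof of the orthogonality and bispectrality of the para-Racah polynomials of Lemay, Vinet and Zhedanov is given. The symmetry of the Wilson polynomials in their parameters supplies two expansions of each para-Racah polynomial, one for each half of the quadratic bi-lattice. The grid and the weights are found by noting which terms vanish in these expansions. No summation formula is needed, and neither persymmetric Jacobi matrices nor their deformations are used. Grids of odd and even size and all values of the deformation parameter are handled at once.
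\end{abstract}
\end{frontmatter}

\section{Introduction}

Finite families of orthogonal polynomials are often obtained by truncating infinite ones. The best known example in the Askey scheme is the passage from the Wilson to the Racah polynomials \cite{Wilson,KLS}. Lemay, Vinet and Zhedanov \cite{LVZ} found that a second, singular, truncation of the Wilson polynomials produces a family that is orthogonal on the union of two quadratic lattices. These para-Racah polynomials generalize the para-Krawtchouk polynomials of \cite{VZ12}.

The substantial part of their result is the orthogonality relation. In \cite{LVZ}, the grid is found from the Saalsch\"utz formula. The weights are first computed when the deformation parameter $\alpha$ equals $1/2$, from the spectral theory of persymmetric Jacobi matrices. They are then carried over to other values of $\alpha$ by a theorem on isospectral deformations \cite{GTVZ}, and a remaining constant is identified separately. Odd and even cardinalities form two cases. More recently, Beaulac et al.\ \cite{Beaulac} have decomposed the associated module of the Racah algebra along the two sublattices. Castillo and Gordillo-N\'u\~nez \cite{CG} have given another derivation, which starts from the measure and also covers related families. They solve a Pearson-type equation on each sublattice, normalize with a ${}_5F_4$ summation, show that the two measures share their first moments, build the upper half of the family by interpolation, and recover the recurrence relation for each parity.

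We show here that these steps can be replaced by one observation. The truncation makes two sums of Wilson parameters, $a+b$ and $c+d$, equal to non-positive integers. The usual expansion, based at $a$, then displays the values of the last two polynomials on one sublattice. Since the Wilson polynomials are symmetric in their parameters, the expansion based at $c$ displays their values on the other. Nothing more is required to write down the measure. That one such condition makes the polynomials of high degree factorize is well known \cite{CS,CI}, and the values we obtain can also be extracted from \cite{GTVZ,CG}. Our contribution is to read them off directly, before any measure is known.

Let us recall what is needed about the Wilson polynomials. Write $(a)_k=a(a+1)\cdots(a+k-1)$ and
\begin{align}
\Phi_k(x^2;a)=(a-ix)_k(a+ix)_k=\prod_{s=0}^{k-1}\bigl(x^2+(a+s)^2\bigr).
\end{align}
When $\sigma=a+b+c+d-1$ is not an integer, the monic Wilson polynomials are
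\begin{align}\label{W}
W_n(x^2)=\sum_{k=0}^n(-1)^{n-k}\binom nk\left[\prod_{m=k}^{n-1}\frac{(m+a+b)(m+a+c)(m+a+d)}{m+n+\sigma}\right]\Phi_k(x^2;a).
\end{align}
They have three classical properties \cite{Wilson,KLS}. The first is the recurrence relation
\begin{align}\label{Wrec}
x^2W_n=W_{n+1}+(\mathcal A_n+\mathcal C_n-a^2)W_n+\mathcal A_{n-1}\mathcal C_nW_{n-1},
\end{align}
where $W_{-1}=0$ and
\begin{align}\label{WAC}
\begin{aligned}
\mathcal A_n&=\frac{(n+\sigma)(n+a+b)(n+a+c)(n+a+d)}{(2n+\sigma)(2n+\sigma+1)},\\
\mathcal C_n&=\frac{n(n+c+d-1)(n+b+d-1)(n+b+c-1)}{(2n+\sigma)(2n+\sigma-1)}.
\end{aligned}
\end{align}
The second is the difference equation $LW_n=n(n+\sigma)W_n$, where
\begin{align}\label{L}
\begin{aligned}
Lf(x^2)&=\mathcal D(x)\bigl[f((x-i)^2)-f(x^2)\bigr]+\mathcal D(-x)\bigl[f((x+i)^2)-f(x^2)\bigr],\\
\mathcal D(x)&=\frac{(a+ix)(b+ix)(c+ix)(d+ix)}{2ix(2ix+1)}.
\end{aligned}
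\end{align}
The third, a consequence of the second, is that $W_n$ is symmetric in $a,b,c,d$. To keep the paper self-contained, all three are proved in the appendix.

The result of \cite{LVZ} can be stated for both parities as follows. Let $a,c,\alpha$ be complex numbers, let $N\ge1$ be an integer, and set
\begin{align}
j=\lfloor N/2\rfloor,\qquad \ell=N-1-j,
\end{align}
so that $\ell=j$ for $N$ odd and $\ell=j-1$ for $N$ even. For $0\le n\le N$, put
\begin{align}\label{AC}
A_n=\theta_ng_n,\qquad C_{N-n}=(1-\theta_n)g_n,\qquad
g_n=\frac{(n-N)(n+a+c)(n+a-c-\ell)}{2n-2\ell-1},
\end{align}
with $\theta_j=\alpha$ and $\theta_n=1/2$ for $n\ne j$. The para-Racah polynomials $P_0(x^2),\dots,P_N(x^2)$ and the characteristic polynomial $P_{N+1}(x^2)$ are defined by $P_{-1}=0$, $P_0=1$ and
\begin{align}\label{rec}
x^2P_n=P_{n+1}+b_nP_n+u_nP_{n-1},\qquad b_n=A_n+C_n-a^2,\qquad u_n=A_{n-1}C_n,
\end{align}
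with $u_0=0$. They have the following properties.
\begin{enumerate}
\item[(i)] They satisfy $LP_n=-n(N-n)P_n$, where $L$ is taken with $b=-a-j$ and $d=-c-\ell$.
\item[(ii)] For $0\le n\le N+1$,
\begin{align}\label{Pa}
P_n(x^2)=\sum_{k=0}^n(-1)^{n-k}\binom nk\frac{(k-j)_{n-k}}{(k+n-N)_{n-k}}\,(k+a+c)_{n-k}(k+a-c-\ell)_{n-k}\,\Phi_k(x^2;a).
\end{align}
Whenever the denominator of the fraction contains a zero factor, so does its numerator, and the quotient of these two zeros is to be read as $\alpha$.
\item[(iii)] One has $P_{N+1}(x^2)=\Phi_{j+1}(x^2;a)\,\Phi_{\ell+1}(x^2;c)$. Its zeros in the variable $x^2$ form the bi-lattice
\begin{align}\label{grid}
x_{2s}=-(a+s)^2\quad(0\le s\le j),\qquad x_{2s+1}=-(c+s)^2\quad(0\le s\le\ell).
\end{align}
\item[(iv)] If the points \eqref{grid} are distinct, as they are whenever the $b_n$ are real and $u_1,\dots,u_N>0$, then
\begin{align}\label{OR}
\sum_{s=0}^Nw_sP_n(x_s)P_m(x_s)=u_1\cdots u_n\,\delta_{nm},\qquad 0\le n,m\le N.
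\end{align}
With a prime denoting the derivative in $x^2$, the weights are
\begin{align}\label{w}
w_{2s}=\frac{(1-\alpha)K}{P_{N+1}'(x_{2s})},\qquad w_{2s+1}=\frac{-\alpha K}{P_{N+1}'(x_{2s+1})},\qquad
K=\frac{(-1)^{\ell+1}j!\,\ell!}{(N-1)!}(a+c)_N(a-c-\ell)_N.
\end{align}
Those of even index add up to $1-\alpha$ and those of odd index to $\alpha$.
\end{enumerate}

In section 2, the truncation of \cite{LVZ} is carried out in a form that does not depend on the parity of $N$, which gives (i). Properties (ii)--(iv) are proved in section 3. Section 4 makes the comparison with the formulas of \cite{LVZ} and deals with positivity.

\section{Recurrence relation and difference equation}

\subsection{Recurrence relation}
For $0<|t|<1$, take the Wilson polynomials with
\begin{align}\label{trunc}
b=-a-j+\alpha t,\qquad d=-c-\ell+(1-\alpha)t,\qquad\text{so that}\quad\sigma=t-N.
\end{align}
The integers $N-1$ and $N$ are $2j$ and $2\ell+1$ in some order. The coefficients \eqref{WAC} can therefore be written as
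\begin{align}
\begin{aligned}
\mathcal A_n&=\frac{n-j+\alpha t}{2(n-j)+t}\cdot\frac{(n-N+t)(n+a+c)(n+a-c-\ell+(1-\alpha)t)}{2n-2\ell-1+t},\\
\mathcal C_{N-n}&=\frac{n-j-(1-\alpha)t}{2(n-j)-t}\cdot\frac{(n-N)(n+a+c-t)(n+a-c-\ell-\alpha t)}{2n-2\ell-1-t}.
\end{aligned}
\end{align}
As $t\to0$, the first fractions tend to $\theta_n$ and $1-\theta_n$ respectively, and the second ones both tend to $g_n$. Thus \eqref{Wrec} turns into \eqref{rec}, and by induction on $n$
\begin{align}\label{lim}
P_n=\lim_{t\to0}W_n,\qquad 0\le n\le N+1,
\end{align}
coefficient by coefficient.

\subsection{Difference equation}
The operator $L$ and the eigenvalue $n(n+\sigma)$ depend polynomially on $t$. Letting $t\to0$ in $LW_n=n(n+\sigma)W_n$ gives (i).

\section{Explicit expression and orthogonality relation}

\subsection{Explicit expression}
Under \eqref{trunc}, one has $m+a+b=m-j+\alpha t$ and $m+c+d=m-\ell+(1-\alpha)t$. The only denominator in \eqref{W} that can tend to zero is the one with $m=N-n$, and it is equal to $t$. If it occurs, then $k\le N-n\le n-1$. This forces $n>j$, and hence
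\begin{align}\label{range}
k\le N-n\le\ell\le j\le n-1.
\end{align}
The same product therefore contains the index $m=j$, which contributes $\alpha t$ to the numerator. The quotient of these two factors is $\alpha$, and (ii) follows from \eqref{lim}.

We now use the symmetry. The polynomial $W_n$ is also given by \eqref{W} with $(a,b)$ and $(c,d)$ interchanged. By \eqref{range}, a denominator $t$ is then accompanied by the factor $(1-\alpha)t$ coming from $m=\ell$. The same polynomial $P_n$ thus has the second expansion
\begin{align}\label{Pc}
P_n(x^2)=\sum_{k=0}^n(-1)^{n-k}\binom nk\frac{(k-\ell)_{n-k}}{(k+n-N)_{n-k}}\,(k+a+c)_{n-k}(k+c-a-j)_{n-k}\,\Phi_k(x^2;c),
\end{align}
in which the quotient of two zeros is to be read as $1-\alpha$.

\subsection{Orthogonality relation}
Take $n=N$ or $n=N+1$ in \eqref{Pa} and evaluate at a point $x_{2s}$. The terms with $k>j$ vanish because $\Phi_k(x_{2s};a)=0$. In the terms with $k\le j$, the numerator $(k-j)_{n-k}$ contains a zero, while the denominator contains one only if $n=N$ and $k=0$. This is the only term that survives, and in it $(-j)_N/(0)_N$ stands for $\alpha(-1)^jj!\,\ell!/(N-1)!$. Hence
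\begin{align}\label{even}
P_{N+1}(x_{2s})=0,\qquad P_N(x_{2s})=\alpha K.
\end{align}
The same reasoning applies to \eqref{Pc} at the points $x_{2s+1}$. Since $(c-a-j)_N=(-1)^N(a-c-\ell)_N$, the exchange of $(a,j)$ with $(c,\ell)$ turns $K$ into $-K$, and so
\begin{align}\label{odd}
P_{N+1}(x_{2s+1})=0,\qquad P_N(x_{2s+1})=-(1-\alpha)K.
\end{align}
As $P_{N+1}$ is monic of degree $N+1$, this proves (iii) when the points \eqref{grid} are distinct, and by continuity for all $a$ and $c$.

The norm of $P_N$ follows as well. At $x_0=-a^2$, the recurrence relation reads $P_{n+1}+A_nP_n=-C_n(P_n+A_{n-1}P_{n-1})$, with right-hand side zero for $n=0$. Thus $P_{n+1}(x_0)=-A_nP_n(x_0)$, and \eqref{even} gives $A_0\cdots A_{N-1}=(-1)^N\alpha K$. According to \eqref{AC}, replacing $\alpha$ by $1-\alpha$ changes this product into $C_1\cdots C_N$. Therefore
\begin{align}\label{norm}
u_1\cdots u_N=\alpha(1-\alpha)K^2.
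\end{align}

What remains is the usual quadrature argument \cite{Chihara}. Suppose that the $x_s$ are distinct. Then $P_0,\dots,P_N$ form a basis of the functions on the grid, so there are unique numbers $w_s$ such that $\langle f\rangle=\sum_sw_sf(x_s)$ satisfies $\langle P_n\rangle=\delta_{n0}$ for $0\le n\le N$. We claim that
\begin{align}\label{mom}
\langle x^{2m}P_n\rangle=u_1\cdots u_n\,\delta_{nm},\qquad 0\le m\le n\le N.
\end{align}
This holds for $m=0$. If it holds for some $m$, then \eqref{rec} and the vanishing of $P_{N+1}$ on the grid give $\langle x^{2m+2}P_n\rangle=u_n\langle x^{2m}P_{n-1}\rangle$ for $m<n\le N$, which is the claim for $m+1$. The relation \eqref{OR} follows. Applying \eqref{mom} to the product of $P_N$ with $P_{N+1}/(x^2-x_s)$, which is monic of degree $N$, we also get
\begin{align}\label{quad}
w_s\,P_N(x_s)\,P'_{N+1}(x_s)=u_1\cdots u_N.
\end{align}
The constant $K$ is not zero, because each factor of $(a+c)_N(a-c-\ell)_N$ occurs in one of the differences $x_{2s+1}-x_{2r}=(a+c+r+s)(a-c+r-s)$. Substituting \eqref{even}--\eqref{norm} in \eqref{quad} therefore yields \eqref{w} for $\alpha\neq0,1$. With the weights \eqref{w}, both sides of \eqref{OR} are polynomials in $\alpha$, so the relation also holds for $\alpha=0$ and $\alpha=1$.

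Finally, as in \cite{GTVZ}, we use the identity $\sum_s1/P'_{N+1}(x_s)=0$, which is the coefficient of $x^{2N}$ in the Lagrange interpolation formula for the constant $1$. It shows that the weights of even and odd index add up to $(1-\alpha)S$ and $\alpha S$ for one and the same number $S$. Since $\sum_sw_s=1$, we have $S=1$. This establishes (iv).

\section{Special cases}

The proof is complete, and this section only translates the result into the forms used in \cite{LVZ}.

\subsection{Odd and even $N$}
Setting $\ell=j$ or $\ell=j-1$ in \eqref{AC} gives the coefficients $A_n$ and $C_n$ of \cite{LVZ} for $N=2j+1$ or $N=2j$.

For $n\le N$, let $p_{n,k}$ be the coefficient of $\Phi_k$ in \eqref{Pa}. It vanishes outside the two ranges $0\le k\le\min(n,N-n)$ and $j<k\le n$. Within each range, and for generic parameters,
\begin{align}
\frac{p_{n,k+1}}{p_{n,k}}=\frac{(k-n)(k+n-N)}{(k+1)(k-j)(k+a+c)(k+a-c-\ell)}.
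\end{align}
Hence \eqref{Pa} is the hypergeometric expression
\begin{align}
\begin{aligned}
P_n(x^2)={}&p_{n,0}\,\Fhyp{-n,\ n-N,\ a-ix,\ a+ix}{-j,\ a+c,\ a-c-\ell}\\
&+p_{n,j+1}\,\Phi_{j+1}(x^2;a)\,\Fhyp{j+1-n,\ n-\ell,\ a+j+1-ix,\ a+j+1+ix}{j+2,\ a+c+j+1,\ a-c+j-\ell+1},
\end{aligned}
\end{align}
where the first series stops at $k=\min(n,N-n)$ and the second term is absent for $n\le j$. The coefficient $p_{n,0}$ is the factor $\eta_n$ of \cite{LVZ}.

For the weights, (iii) gives
\begin{align}
P'_{N+1}(x_{2s})=(-1)^ss!\,(j-s)!\,(2a+s)_s(2a+2s+1)_{j-s}(c-a-s)_{\ell+1}(a+c+s)_{\ell+1}.
\end{align}
Taking out the value at $s=0$, we obtain
\begin{align}
w_{2s}=\frac{(1-\alpha)K}{j!\,(2a+1)_j(c-a)_{\ell+1}(a+c)_{\ell+1}}\cdot
\frac{(-j)_s(2a)_s(a+1)_s(a-c-\ell)_s(a+c)_s}{s!\,(a)_s(2a+j+1)_s(a-c+1)_s(a+c+\ell+1)_s},
\end{align}
where common factors are to be cancelled if $a=0$ or $a=-j$. To get $w_{2s+1}$, replace $(1-\alpha)K$ by $-\alpha K$ and exchange $(a,j)$ with $(c,\ell)$ in the other factors. These are the weights of \cite{LVZ}, whose constant $\kappa_N$ equals $K/(2\,j!)$ for $N$ odd and $K/2$ for $N$ even.

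\subsection{Positive weights}
Suppose that the $b_n$ are real and that $u_1,\dots,u_N>0$. Then $P_{N+1}$ is the characteristic polynomial of a real symmetric tridiagonal matrix with non-zero off-diagonal entries. Its zeros are thus real and simple, so (iv) applies. By \eqref{OR}, $\langle f^2\rangle>0$ for every non-zero real function $f$ on the grid, and hence all the weights are positive.

To locate this case among real $a,c,\alpha$, put $\tau=a+c+(N-1)/2$, $\delta=a-c+(j-\ell)/2$ and $\rho=n-(N+1)/2$. Then \eqref{AC} gives
\begin{align}
u_n=\theta_{n-1}(1-\theta_{N-n})\,\frac{n(N+1-n)(\tau^2-\rho^2)(\rho^2-\delta^2)}{(2n-2\ell-3)(2n-2j-1)}.
\end{align}
The denominator is positive unless $\rho=0$, where it equals $-1$. All the $u_n$ are therefore positive exactly when $0<\alpha<1$, every positive number among $(N-1)/2,(N-3)/2,\dots$ lies strictly between $|\delta|$ and $|\tau|$, and, for $N$ odd, $\delta\tau\ne0$. Apart from degenerate values at which some $u_n$ vanishes, these are the regions listed in \cite{LVZ}, with one correction: for $N$ odd, the bound $-N<a+c$ in the arXiv version should read $-j-1<a+c$.

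\section{Conclusion}

The measure of the para-Racah polynomials is determined by two facts: $P_{N+1}$ vanishes on each sublattice and $P_N$ is constant there. Both can be seen term by term in the Wilson series, provided that it is based at the sublattice in question. The factors $1-\alpha$ and $\alpha$ in the weights come from the rates at which $c+d$ and $a+b$ approach their integer values. Since the Askey--Wilson polynomials are also symmetric in their four parameters, we expect the argument to carry over to the $q$-para-Racah polynomials of \cite{LVZq}.

\appendix
\section{The three properties of the Wilson polynomials}
\renewcommand{\theequation}{A.\arabic{equation}}

The method used here is not new. It combines the two-diagonal action of $L$ on a Newton basis \cite{VZ16,Koornwinder} with the duality between degree and variable \cite{Terwilliger}.

For $p=(p_0,p_1,p_2,p_3)$, let $\varphi_k(z)=(p_0-z)_k(p_0+z)_k$ and
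\begin{align}
L_pf(z)=D_p(z)\bigl[f(z+1)-f(z)\bigr]+D_p(-z)\bigl[f(z-1)-f(z)\bigr],\qquad D_p(z)=\frac{\prod_{r=0}^3(z+p_r)}{2z(2z+1)}.
\end{align}
Fix $k\ge1$, and put $h=p_0+k-1$ and $G(z)=(z+h)(z+p_1)(z+p_2)(z+p_3)$. Since
\[
\varphi_k(z+1)-\varphi_k(z)=-k(2z+1)(p_0+z+1)_{k-1}(p_0-z)_{k-1},
\]
we have $L_p\varphi_k=-k\varphi_{k-1}\,[G(z)-G(-z)]/(2z)$. Moreover,
\[
\frac{G(z)-G(-z)}{2z}=(h+p_1+p_2+p_3)(z^2-h^2)+(h+p_1)(h+p_2)(h+p_3).
\]
As $\varphi_k=(h^2-z^2)\varphi_{k-1}$, it follows that
\begin{align}\label{bidiag}
L_p\varphi_k=k(k-1+p_0+p_1+p_2+p_3)\,\varphi_k-\gamma_k\varphi_{k-1},\qquad\gamma_k=k\prod_{r=1}^3(p_0+p_r+k-1).
\end{align}

We apply \eqref{bidiag} to two sets of parameters that have the same $\gamma_k$. For $p=(a,b,c,d)$ and $z=ix$, one has $L_p=L$ and $\varphi_k=\Phi_k(x^2;a)$, and the diagonal coefficient is $\lambda_k=k(k+\sigma)$. For
\[
p^*=\Bigl(\frac\sigma2,\ a+b-\frac\sigma2,\ a+c-\frac\sigma2,\ a+d-\frac\sigma2\Bigr),\qquad z=n+\frac\sigma2,
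\]
one has $D_{p^*}(z)=\mathcal A_n$ and $D_{p^*}(-z)=\mathcal C_n$, the function $\varphi_k$ becomes $\Psi_k=(-n)_k(n+\sigma)_k$, and the diagonal coefficient is $\mu_k=k(k+2a)$. Note that
\[
\Psi_{k+1}=(\lambda_k-\lambda_n)\Psi_k,\qquad\Phi_{k+1}=(\mu_k+x^2+a^2)\Phi_k.
\]
Assume first that $\gamma_k\neq0$ for $k\ge1$, and form the terminating sum $F_n=\sum_k\Psi_k\Phi_k/(\gamma_1\cdots\gamma_k)$. Then \eqref{bidiag} and a shift of the index $k$ give
\begin{align}
LF_n&=\sum_k\frac{(\lambda_k\Psi_k-\Psi_{k+1})\Phi_k}{\gamma_1\cdots\gamma_k}=\lambda_nF_n,\label{F1}\\
\mathcal A_n(F_{n+1}-F_n)+\mathcal C_n(F_{n-1}-F_n)&=\sum_k\frac{\Psi_k(\mu_k\Phi_k-\Phi_{k+1})}{\gamma_1\cdots\gamma_k}=-(x^2+a^2)F_n,\label{F2}
\end{align}
where $\mathcal C_0=0$. Dividing $F_n$ by its leading coefficient $\Psi_n/(\gamma_1\cdots\gamma_n)$ produces \eqref{W}, and comparing leading coefficients in \eqref{F2} shows that $W_n=(-1)^n\mathcal A_0\cdots\mathcal A_{n-1}F_n$. Thus \eqref{F1} and \eqref{F2} are the difference equation and the recurrence relation \eqref{Wrec}. In monic form they extend by continuity to all parameters with $\sigma\notin\mathbb Z$.

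Lastly, $L$ is triangular by \eqref{bidiag}, and its diagonal entries $\lambda_k$ are distinct for $\sigma\notin\mathbb Z$. Hence $W_n$ is its only monic eigenpolynomial of degree $n$. Since $L$ is symmetric in $a,b,c,d$, so is $W_n$.

\end{document}
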